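\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fz}{\mathfrak z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

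\title{A short proof that cohomology above the splitting rank is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a symmetric space of non-compact type, and $\Gamma$ a torsion-free cocompact lattice in $G=\Isom^0(X)$. Wang showed that the real cohomology classes of $G$ and of $\Gamma$ are bounded in degrees at least $\srk(X)+2$, where $\srk$ is the splitting rank, provided $X$ has higher rank and none of five small spaces is a factor. We give a short proof, based on one inequality for commutators, which uses neither the classification of symmetric spaces nor eigenvalue matching. It applies to every $X$, and from degree $\srk(X)+1$ on.
\end{abstract}

\maketitle

\section{Introduction}

Bounded cohomology goes back to Gromov \cite{Gr}. For a discrete group $\Gamma$, the real cohomology $H^*(\Gamma,\R)$ is computed by the $\Gamma$-invariant functions $\Gamma^{k+1}\to\R$, and the bounded ones among them compute $H^*_b(\Gamma,\R)$. For a Lie group $G$, continuous functions give $H^*_c(G,\R)$ and $H^*_{c,b}(G,\R)$ in the same way. Forgetting boundedness defines the comparison maps
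$$\eta:H^*_{c,b}(G,\R)\to H^*_c(G,\R),\qquad \eta':H^*_b(\Gamma,\R)\to H^*(\Gamma,\R).$$
Dupont \cite{Du} asked whether $\eta$ is onto for semisimple $G$. One can ask the same of $\eta'$ for a cocompact lattice $\Gamma\subset G$, and here the answer depends on the degree.

In the top degree $n=\dim X$, where $X=G/K$, surjectivity is due to Lafont and Schmidt \cite{LS}. They used the barycenter method \cite{BCG} and the Jacobian estimate of Connell and Farb \cite{CF}; factors $\mathbb H^2$ and $\SL(3,\R)/\SO(3)$ need other arguments, the latter supplied by Bucher-Karlsson \cite{Bu}. See \cite[Section 3]{BF} for a recent account, and \cite{Ta} for a top-degree result on convex projective manifolds. Lafont and Wang \cite{LW} reached the degrees $\geq n-\mathrm{rank}(X)+2$ for most irreducible $X$. Wang \cite{Wa} then proved that $\eta$ and $\eta'$ are onto in degrees $\geq\srk(X)+2$ (see Definition \ref{defn:srk}), if $X$ has rank at least two and no direct factor $\mathbb H^2$, $\SL(3,\R)/\SO(3)$, $\Sp(2,\R)/U(2)$, $G_2^2/\SO(4)$ or $\SL(4,\R)/\SO(4)$. His proof combines the eigenvalue matching of \cite{CF,LW} with dimension estimates that are checked against the classification. Recently Kupers, Rudenko and Sierra answered Dupont's question affirmatively in \cite{KRS1}; we quote this from their note \cite{KRS2}. That statement does not cover $\eta'$, since a lattice in general has more cohomology than $G$. Our purpose is a short, uniform proof of Wang's theorem, in the following stronger form.

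\begin{main}
Let $X=G/K$ be any symmetric space of non-compact type, with $G=\Isom^0(X)$, and let $\Gamma\subset G$ be a torsion-free cocompact lattice. Then $\eta$ and $\eta'$ are surjective in every degree $k\geq\srk(X)+1$.
\end{main}

\begin{remark}
The degree $\srk(X)+1$ was left open in \cite{Wa}, and for $\eta'$ one cannot go lower in general. Indeed, if $X=\mathbb H^2\times X'$, then $\srk(X)=n-1$. A product $\Sigma\times M'$ of closed quotients contains the homologically non-trivial hypersurface $S^1\times M'$. Every bounded class vanishes on it, because it has a self-map of degree two.
\end{remark}

{\bf Example of $\SL(3,\R)$:} Here $n=5$ and $\srk(X)=3$. This space is excluded in \cite{LS,LW,Wa}. The Main Theorem applies in degrees $4$ and $5$, and in degree $5$ it recovers the positivity of simplicial volume proved in \cite{Bu}.

\begin{remark}
As in \cite{LS,LW,Wa}, we construct simplices of bounded volume, but we do not bound their Jacobian against a fixed metric on the standard simplex. Instead we attach to each simplex $\sigma$ a map $\psi$ to a fixed sphere and make three observations.
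\begin{enumerate}
\item Above the splitting rank, commutators of tangent vectors control volume (Proposition \ref{prop:vol}).
\item Commutators of tangent vectors to $\sigma$ are controlled by $d\psi$ (Proposition \ref{prop:comm}).
\item The graph of $\psi$ has bounded volume, because it is semialgebraic of bounded complexity (Lemma \ref{lem:area}).
\end{enumerate}
Our simplices are made of minimal vectors in the sense of Kempf and Ness \cite{KN}. For the standard representation of $\SL(m,\R)$ the same recipe gives the projective simplices of Savage \cite{Sa} and Bucher-Karlsson \cite{Bu}. Observation (2) is modeled on the universal connection of Narasimhan and Ramanan \cite{NR}, and (3) is a standard argument \cite{YC}. The proof is complete at the end of Section \ref{sec:BC}. The Appendix, which it does not use, shows that one more page of linear algebra recovers the theorem of \cite{KRS1}.
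\end{remark}

\section{Splitting rank}\label{sec:SR}

Let $o\in X$ be the point fixed by $K$, and $\g=\fk\oplus\fp$ the Cartan decomposition, with involution $\theta$. We identify $G$ with the identity component of $\Aut(\g)$. We give $\g$ the inner product $-B(\cdot,\theta\,\cdot)$, where $B$ is the Killing form. Then $K$ acts orthogonally, $\ad\fk$ is skew-symmetric and $\ad\fp$ is symmetric. We measure volumes in $X$ with the resulting metric on $T_oX=\fp$; another invariant metric changes them by a bounded factor. For a maximal abelian subspace $\fa\subset\fp$ we write $\fp=\fa\oplus\bigoplus_{\alpha\in\Lambda^+}\fp_\alpha$ for the restricted root decomposition; the roots span $\fa^*$ (see \cite[Chapter 2]{Eb}). The letters $c,C$ denote positive constants that depend only on $X$ and the degree $k$.

\subsection{Centralizers of abelian subspaces}

\begin{defn}[\cite{LW}]\label{defn:srk}
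The splitting rank $\srk(X)$ is the largest dimension of a totally geodesic submanifold of $X$ that is a Riemannian product $P\times\R$.
\end{defn}

The following lemma is essentially the strict monotonicity of the higher splitting ranks noted in \cite{Wa}. We include the proof.

\begin{lem}\label{lem:cent}
If $\fb\subset\fp$ is abelian of dimension $j\geq1$, then its centralizer $\fz(\fb)$ in $\fp$ has dimension at most $\srk(X)+1-j$.
\end{lem}

\begin{proof}
For $j=1$, the space $\fz(\fb)$ is tangent to the union of the geodesics parallel to $\exp(\fb)o$. This union is totally geodesic and of the form $P\times\R$ \cite[Sections 2.11 and 2.20]{Eb}. For $j\geq2$, choose $\fa\supset\fb$ and a root $\alpha$ that does not vanish on $\fb$. Then $\fb\cap\ker\alpha$ has dimension $j-1$, and its centralizer contains $\fz(\fb)\oplus\fp_\alpha$. The lemma follows by induction.
\end{proof}

\subsection{Commutators control volume}

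For a linear map $T$ from a $k$-dimensional Euclidean space to another Euclidean space, $\Jac T$ denotes the product of its $k$ singular values.

\begin{prop}\label{prop:vol}
Let $E$ be a Euclidean space of dimension $k>\srk(X)$. If a linear map $T:E\to\fp$ satisfies $|[T\xi,T\xi']|\leq|\xi||\xi'|$ for all $\xi,\xi'\in E$, then $\Jac T\leq C$.
\end{prop}

\begin{proof}
For an orthonormal $k$-frame $(e_1,\dots,e_k)$ in $\fp$ and $1\leq i\leq k$, put
$$m_i=\max\{\,|[e_a,e_b]| : a\leq i,\ b\leq k+1-i\,\}.$$
Suppose $m_i=0$, and let $j=\min(i,k+1-i)$. Then $e_1,\dots,e_j$ span an abelian subspace whose centralizer contains $e_1,\dots,e_{k+1-j}$. This contradicts Lemma \ref{lem:cent}. Since the space of frames is compact, $m_i\geq c$ for all frames and all $i$.

We may assume that $T$ is injective. Choose an orthonormal basis $(\xi_a)$ of $E$ and an orthonormal frame $(e_a)$ with $T\xi_a=\lambda_ae_a$ and $\lambda_1\geq\dots\geq\lambda_k>0$. If the pair $(a,b)$ realizes $m_i$, then
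$$c\,\lambda_i\lambda_{k+1-i}\leq\lambda_a\lambda_b\,|[e_a,e_b]|=|[T\xi_a,T\xi_b]|\leq1.$$
Multiplying over $i$ gives $(\Jac T)^2\leq c^{-k}$.
\end{proof}

\section{Application to Bounded Cohomology}\label{sec:BC}

Let $\Delta^k=\{t\in\R^{k+1}:t_i\geq0,\ \sum t_i=1\}$. The Main Theorem will follow from the next statement, in which volume is counted with multiplicity.

\begin{thm}\label{thm:simplices}
There are smooth simplices $\sigma_{x_0\dots x_k}:\Delta^k\to X$, for all $k\geq0$, which depend smoothly and $G$-equivariantly on $(x_0,\dots,x_k)\in X^{k+1}$, and whose $i$-th face is obtained by omitting $x_i$. For $k>\srk(X)$ their volume is at most $C$.
\end{thm}

We prove it in five steps.

\medskip
\textbf{Step 1}: \emph{A representation.} Let $N=\dim\g$, and let $\rho$ be the representation of $G$, and of $\g$, on
$$V=\textstyle\bigwedge^1\g\otimes\bigwedge^2\g\otimes\dots\otimes\bigwedge^{N}\g .$$
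It is faithful on $\g$. For the induced inner product, $\rho(K)$ is orthogonal, $\rho(\fk)$ is skew-symmetric and $\rho(\fp)$ is symmetric. We give $\End(V)$ the Hilbert--Schmidt norm $|\cdot|$, and write $\|\cdot\|$ for the operator norm. The choice of $V$ is made for the sake of the following estimate.

\begin{lem}\label{lem:rep}
For all $Y\in\fk$ and $g\in G$ we have $|\rho(Y)\rho(g)|\geq c\,|Y|\,|\rho(g)|$.
\end{lem}

\begin{proof}
Choose orthonormal bases $(f_a)$ and $(e_a)$ of $\g$ with $gf_a=\mu_ae_a$ and $\mu_1\geq\dots\geq\mu_N>0$. The unit vectors $f=\bigotimes_j(f_1\wedge\dots\wedge f_j)$ and $e=\bigotimes_j(e_1\wedge\dots\wedge e_j)$ satisfy $\rho(g)f=\|\rho(g)\|e$. As $\ad Y$ is skew-symmetric, the Leibniz rule expresses $\rho(Y)e$ as a sum of mutually orthogonal terms, and gives
$$|\rho(Y)e|^2=\sum_j\sum_{a\leq j<b}\langle[Y,e_a],e_b\rangle^2\geq\sum_{a<b}\langle[Y,e_a],e_b\rangle^2=\tfrac12|Y|^2.$$
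Hence $|\rho(Y)\rho(g)|\geq|\rho(Y)\rho(g)f|\geq\|\rho(g)\|\,|Y|/\sqrt2$. Finally, $\|\rho(g)\|\geq|\rho(g)|/\sqrt{\dim V}$.
\end{proof}

\textbf{Step 2}: \emph{The simplices.} Define a smooth $G$-invariant function on $X\times X$ by
$$F(go,g'o)=|\rho(g^{-1}g')|^2 .$$
Put $A=\rho(g^{-1}g')$ and let $0\neq w\in\fp$. Along the geodesic $\tau\mapsto g\exp(\tau w)o$, the function $F(\cdot,g'o)$ equals $|e^{-\tau\rho(w)}A|^2$. Its first two derivatives at $\tau=0$ are
\begin{equation}\label{eq:der}
-2\langle\rho(w)A,A\rangle\qquad\text{and}\qquad4|\rho(w)A|^2>0.
\end{equation}
So $F(\cdot,y)$ has positive definite Hessian. It is critical at $y$, because $\tr\rho(w)=0$, and is therefore proper. Thus for $t\in\Delta^k$ the function $\sum_it_iF(\cdot,x_i)$ has exactly one critical point, which we call $\sigma_{x_0\dots x_k}(t)$. By the implicit function theorem it is smooth in $(t,x_0,\dots,x_k)$. Equivariance and the rule for faces follow from uniqueness.

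\medskip
\textbf{Step 3}: \emph{The commutator inequality.} Fix vertices $x_i=g_io$, and write $\sigma=\sigma_{x_0\dots x_k}$. For $t$ in the interior $U$ of $\Delta^k$, write $\sigma(t)=g(t)o$ with $g(t)\in\exp\fp$. Let $W=\End(V)^{k+1}$, and let $Y\in\g$ act on $W$ by multiplying each component by $\rho(Y)$ on the left. Define $\psi:U\to W$ by
$$\psi=(\psi_0,\dots,\psi_k),\qquad\psi_i(t)=s_i(t)\,\rho\big(g(t)^{-1}g_i\big),$$
where $(s_i)$ is the positive multiple of $(\sqrt{t_i})$ that makes $|\psi|=1$. By \eqref{eq:der}, the condition that $g(t)o$ is critical reads
\begin{equation}\label{eq:min}
\langle w\psi,\psi\rangle=0\qquad\text{for all }w\in\fp.
\end{equation}
Lemma \ref{lem:rep}, applied to each component, gives
\begin{equation}\label{eq:free}
|Y\psi|\geq c\,|Y|\qquad\text{for all }Y\in\fk.
\end{equation}
For $\xi\in T_tU$, write $g^{-1}dg(\xi)=Z(\xi)+v(\xi)$ with $Z(\xi)\in\fk$ and $v(\xi)\in\fp$. Then $v(\xi)$ is the vector $d\sigma(\xi)$, translated to $o$ by $g(t)^{-1}$.

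\begin{prop}\label{prop:comm}
For all $\xi,\xi'\in T_tU$ we have $|[v(\xi),v(\xi')]|\leq C\,|d\psi(\xi)|\,|d\psi(\xi')|$.
\end{prop}

\begin{proof}
Write $Z,v$ for $Z(\xi),v(\xi)$. Let $D$ be the operator on $W$ that multiplies the $i$-th component by the scalar $d\log s_i(\xi)$. It commutes with $\g$. The operator $S=D-v$ is symmetric, and differentiating the definition of $\psi$ gives
$$d\psi(\xi)=S\psi-Z\psi .$$
We claim that
\begin{equation}\label{eq:orth}
S\psi\perp\fp\psi\qquad\text{and}\qquad|S\psi|\leq|d\psi(\xi)|.
\end{equation}
For $Y\in\fk$ and any symmetric operator $R$, we have $2\langle R\psi,Y\psi\rangle=\langle[R,Y]\psi,\psi\rangle$. If $R=S$ or $R\in\fp$, then $[R,Y]\in\fp$, so this vanishes by \eqref{eq:min}. Hence $Z\psi$ is orthogonal both to $S\psi$ and to $\fp\psi$. The first fact gives the inequality in \eqref{eq:orth}. Differentiating \eqref{eq:min} shows that $d\psi(\xi)\perp\fp\psi$, so the second fact gives $S\psi\perp\fp\psi$.

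Now define $v',S'$ from $\xi'$ in the same way, and put $Y=[v,v']\in\fk$. As operators on $W$, we have $Y=[S,S']$. Since $[S,Y]\in\fp$, the claim for $S'$ gives
$$\langle SS'\psi,Y\psi\rangle=\langle S'\psi,SY\psi\rangle=\langle S'\psi,YS\psi\rangle .$$
In the same way $\langle S'S\psi,Y\psi\rangle=\langle S\psi,YS'\psi\rangle=-\langle S'\psi,YS\psi\rangle$. Subtracting, and using \eqref{eq:free} and \eqref{eq:orth}, we obtain
$$c^2|Y|^2\leq|Y\psi|^2=2\langle S'\psi,YS\psi\rangle\leq2\,\|\rho(Y)\|\,|d\psi(\xi)|\,|d\psi(\xi')| .$$
As $\|\rho(Y)\|\leq C|Y|$, the proposition follows.
\end{proof}

\textbf{Step 4}: \emph{The volume of the graph.} Consider the embedding
$$\Phi:U\to\R^{k+1}\times W,\qquad\Phi(t)=(t,\psi(t)).$$
We use two standard facts. Projections and connected components of semialgebraic sets are semialgebraic. If $\mathcal E\subset\R^a\times\R^b$ is semialgebraic, then the number of connected components of the fibre $\{u:(z,u)\in\mathcal E\}$ is bounded independently of $z\in\R^a$. See \cite[Chapters 2 and 3]{vdD}.

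\begin{lem}\label{lem:area}
$\int_U\Jac(d\Phi)\leq C$, independently of $g_0,\dots,g_k$.
\end{lem}

\begin{proof}
Fix orthonormal coordinates on $W$. All coordinates of $\Phi$ then lie in $[-1,1]$. Let $p$ run over the projections onto $k$ of the coordinates. By the Cauchy--Binet and change of variables formulas,
$$\int_U\Jac(d\Phi)\leq\sum_p\int_U|\det d(p\circ\Phi)|=\sum_p\int_{[-1,1]^k}\nu_p(y)\,dy,$$
where $\nu_p(y)$ counts the points of $(p\circ\Phi)^{-1}(y)$ at which $d(p\circ\Phi)$ is invertible. Such points are isolated in the fibre, so it suffices to bound its number of components.

The group $G$ is semialgebraic, being a component of $\Aut(\g)$, and $\exp\fp$ is the set of its symmetric positive definite elements. By uniqueness of the critical point, $(t,\psi)$ lies in $\Phi(U)$ exactly when $t\in U$, $|\psi|=1$, \eqref{eq:min} holds, and there are $g\in\exp\fp$ and $s_i>0$ with
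$$s_i^2t_0=s_0^2t_i,\qquad\psi_i=s_i\,\rho(g^{-1}g_i)\qquad(0\leq i\leq k).$$
These conditions are semialgebraic in all the variables, including the $g_i$. So the sets $(p\circ\Phi)^{-1}(y)$ are the fibres of a single semialgebraic set over the parameters $(g_0,\dots,g_k,y)$, and $\nu_p\leq C$.
\end{proof}

\textbf{Step 5}: \emph{The volume of the simplex.} Let $k>\srk(X)$, and give $T_tU$ the inner product pulled back by $\Phi$. By Proposition \ref{prop:comm}, a fixed multiple of $v:T_tU\to\fp$ satisfies the hypothesis of Proposition \ref{prop:vol}. Hence $\Jac(d\sigma)\leq C\Jac(d\Phi)$ on $U$, and Lemma \ref{lem:area} bounds the volume of $\sigma$. This proves Theorem \ref{thm:simplices}.

\begin{proof}[Proof of the Main Theorem]
For a $k$-form $\omega$ on $X$, put
$$I_\omega(g_0,\dots,g_k)=\int_{\Delta^k}\sigma_{g_0o\dots g_ko}^*\,\omega .$$
By Stokes' theorem, $\omega\mapsto I_\omega$ is a $G$-equivariant cochain map from $\Omega^*(X)$ to the continuous functions on $G^{*+1}$. It is continuous and is the identity on constants. Both complexes are strong relatively injective resolutions of $\R$, so it induces van Est's isomorphism $\Omega^*(X)^G\cong H^*_c(G,\R)$ \cite{HM}.

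The group $\Gamma$ acts freely on the contractible manifold $X$. So $(\gamma_0,\dots,\gamma_k)\mapsto\sigma_{\gamma_0o\dots\gamma_ko}$ is a chain map between two free $\R\Gamma$-resolutions of $\R$, namely the bar resolution and the smooth singular chains of $X$. It preserves augmentations, and is therefore an equivariant homotopy equivalence. By de Rham's theorem, every class of $H^k(\Gamma,\R)$ is represented by the restriction of $I_\omega$ for some closed $\Gamma$-invariant form $\omega$.

In both cases $\omega$ has bounded pointwise norm, since it is invariant under a cocompact group. For $k>\srk(X)$, Theorem \ref{thm:simplices} shows that $I_\omega$ is bounded.
\end{proof}

\section{Appendix}

Here we show that the same simplices also give the result of Kupers, Rudenko and Sierra.

\begin{thm}[\cite{KRS1}]\label{thm:all}
For a connected semisimple Lie group $G$ with finite center, $\eta$ is surjective in all degrees.
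\end{thm}

Such a group acts on its symmetric space $X$ through $\Isom^0(X)$, with compact kernel, and $H^*_c(G,\R)$ is again given by invariant forms. Steps 1--4 made no assumption on the degree. So it suffices to use the following statement in Step 5, in place of Proposition \ref{prop:vol}.

\begin{prop}\label{prop:inv}
Let $k\geq1$. A $K$-invariant alternating $k$-form $\omega$ on $\fp$ is bounded on the set of tuples $(v_1,\dots,v_k)$ with $|[v_a,v_b]|\leq1$ for all $a,b$.
\end{prop}

We need two lemmas. The first is a version of the usual Casimir computation.

\begin{lem}\label{lem:casimir}
If $h\in\fp$ commutes with $y_2,\dots,y_k\in\fp$, then $\omega(h,y_2,\dots,y_k)=0$.
\end{lem}

\begin{proof}
For $Z\in\fk$, invariance gives
$$\omega([Z,[Z,h]],y_2,\dots,y_k)+\sum_{l\geq2}\omega([Z,h],y_2,\dots,[Z,y_l],\dots,y_k)=0.$$
Sum this over an orthonormal basis of $\fk$. The tensor $\sum_Z[Z,h]\otimes[Z,y_l]$ pairs with $u\otimes u'$ to give $\langle u,\ad h\,\ad y_l\,u'\rangle$. It is symmetric, since $\ad h$ and $\ad y_l$ are commuting symmetric operators, so it contributes nothing. Also $\sum_Z[Z,[Z,h]]=-h/2$, because the trace of $\ad h\,\ad u$ on $\fk$ is $B(h,u)/2$ for $u\in\fp$.
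\end{proof}

Fix $\fa$, and write $v=v^0+\sum_{\alpha\in\Lambda^+}v^\alpha$ for the root decomposition of $v\in\fp$.

\begin{lem}\label{lem:box}
Suppose $|[v_a,v_b]|\leq1$ for all $a,b$. After applying one element of $K$ to all the $v_a$, there are numbers $L_\alpha\geq1$ such that
$$|\alpha(v_a^0)|\leq CL_\alpha,\qquad|v_a^\alpha|\leq C/L_\alpha\qquad\text{for all $a$ and all }\alpha\in\Lambda^+.$$
\end{lem}

\begin{proof}
We use induction on the rank, rank zero being trivial. Let $L=\max|v_a|$, say $L=|v_1|$. If $L\leq1$, take all $L_\alpha=1$. Otherwise move $v_1$ into the closed positive chamber of $\fa$. Some simple root $\gamma$ then has $\gamma(v_1)\geq cL$. There is an orthogonal decomposition
$$\fp=\R h\oplus\fp'\oplus\fq.$$
Here $h\in\fa$ is killed by the other simple roots, $\fp'$ is the tangent space of the symmetric subspace determined by those roots, and $\fq$ is the sum of the $\fp_\alpha$ for which $\alpha$ involves $\gamma$. The latter roots satisfy $\alpha(v_1)\geq cL$. Since $|[v_1,v_a]|^2=\sum\alpha(v_1)^2|v_a^\alpha|^2$, the $\fq$-components of the $v_a$ have norm at most $C/L$.

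As $[h,\fp']=0$ and $|v_a|\leq L$, the brackets of the $\fp'$-components are then at most $C$. After rescaling by a constant, the induction hypothesis applies to these components. The element it provides lies in the connected subgroup of $K$ with Lie algebra $[\fp',\fp']$, which fixes $h$ and preserves $\fp'$ and $\fq$. The roots of $\fp'$ vanish on $h$, so their inequalities hold for the $v_a$ themselves. For the roots of $\fq$, take $L_\alpha=L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Apply Lemma \ref{lem:box}. Among the bases of $\fa^*$ made of positive roots, choose $\beta_1,\dots,\beta_r$ with $\prod L_{\beta_i}$ least, and let $h_1,\dots,h_r$ be the dual basis. Then $v_a^0=\sum\beta_i(v_a^0)h_i$. By multilinearity, $\omega(v_1,\dots,v_k)$ is a sum of boundedly many terms, each of absolute value at most
$$C\,\Big|\omega\big((h_i)_{i\in I},u_1,\dots,u_q\big)\Big|\;\prod_{i\in I}L_{\beta_i}\Big/\prod_{l=1}^qL_{\alpha_l},$$
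where $I\subset\{1,\dots,r\}$ and the $u_l\in\fp_{\alpha_l}$ are unit vectors. Let $\fa_I$ be the span of the $h_i$ with $i\in I$.

If some non-zero $h\in\fa_I$ is killed by all the $\alpha_l$, then $h$ commutes with all the arguments and divides $\bigwedge_{i\in I}h_i$. The term then vanishes by Lemma \ref{lem:casimir}. Otherwise $|I|$ of the $\alpha_l$ restrict to a basis of $\fa_I^*$. Together with the $\beta_i$, $i\notin I$, they form a basis of $\fa^*$. By minimality, and since every $L_\alpha\geq1$, we get $\prod_{i\in I}L_{\beta_i}\leq\prod_lL_{\alpha_l}$. So every term is bounded. This proves the proposition, and with it Theorem \ref{thm:all}.
\end{proof}

\begin{thebibliography}{KRS2}

\bibitem[BCG]{BCG} G. Besson, G. Courtois and S. Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. 5 (1995), 731--799.

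\bibitem[BF]{BF} M. Bucher and R. Frigerio, \emph{Cup products with volume classes in bounded cohomology}, arXiv:2611.32555.

\bibitem[Bu]{Bu} M. Bucher-Karlsson, \emph{Simplicial volume of locally symmetric spaces covered by $\SL_3\R/\SO(3)$}, Geom. Dedicata 125 (2007), 203--224.

\bibitem[CF]{CF} C. Connell and B. Farb, \emph{The degree theorem in higher rank}, J. Differential Geom. 65 (2003), 19--59; erratum, ibid. 105 (2017).

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem[Du]{Du} J. L. Dupont, \emph{Bounds for characteristic numbers of flat bundles}, Lecture Notes in Math. 763, Springer, 1979, 109--119.

\bibitem[Eb]{Eb} P. Eberlein, \emph{Geometry of nonpositively curved manifolds}, Univ. of Chicago Press, 1996.

\bibitem[Gr]{Gr} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.

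\bibitem[HM]{HM} G. Hochschild and G. D. Mostow, \emph{Cohomology of Lie groups}, Illinois J. Math. 6 (1962), 367--401.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[KRS1]{KRS1} A. Kupers, D. Rudenko and I. Sierra, \emph{On the surjectivity conjectures of Dupont and Monod}, arXiv:2609.03963.

\bibitem[KRS2]{KRS2} A. Kupers, D. Rudenko and I. Sierra, \emph{On the injectivity conjecture of Monod}, arXiv:2612.22720.

\bibitem[LS]{LS} J.-F. Lafont and B. Schmidt, \emph{Simplicial volume of closed locally symmetric spaces of non-compact type}, Acta Math. 197 (2006), 129--143.

\bibitem[LW]{LW} J.-F. Lafont and S. Wang, \emph{Barycentric straightening and bounded cohomology}, J. Eur. Math. Soc. 21 (2019), 381--403.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, \emph{Existence of universal connections}, Amer. J. Math. 83 (1961), 563--572.

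\bibitem[Sa]{Sa} R. P. Savage, Jr., \emph{The space of positive definite matrices and Gromov's invariant}, Trans. Amer. Math. Soc. 274 (1982), 239--263.

\bibitem[Ta]{Ta} A. Tamburelli, \emph{Positivity of simplicial volume of convex projective manifolds}, arXiv:2611.20237.

\bibitem[Wa]{Wa} S. Wang, \emph{On splitting rank of non-compact type symmetric spaces and bounded cohomology}, arXiv preprint, 2016.

\bibitem[YC]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
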